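\documentclass[12pt,titlepage]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\e{{\rm e}}
\def\E{{\bf E}}
\def\Cb{\overline{C}}
\def\qed{\hfill$\Box$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\vspace*{20mm}
\begin{center}
{\large {\bf Sharp inequalities between curved and flat\\[2mm]
zonal spherical functions}}\\[25mm]
{\bf Abstract}\\[5mm]
\end{center}

On the symmetric space of a complex Lie group, a zonal spherical
function multiplied by the square root of the Jacobian of the
exponential map equals the zonal spherical function of the tangent
space. We determine all the symmetric spaces of negative curvature on
which this identity survives as an inequality for real spectral
parameter. On these spaces we find the exact infimum and supremum of
the ratio of the two sides: one of them is $1$, and the other is an
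explicit product of gamma functions. The result holds in every rank,
and for reduced root systems it extends to real multiplicities. It
gives the exact uniform error in the zero curvature limit. We also
obtain explicit bounds for heat kernels, and for root systems of type
$A$ we prove monotonicity in the curvature through the whole triplet
of negative, zero and positive curvature spaces.

\end{titlepage}

\section{Introduction}
\label{sec-intro}

Symmetric spaces come in triplets of positive, zero and negative
curvature that share a restricted root system. Their zonal spherical
functions are the wave functions of Calogero--Sutherland models
\cite{OP}, and they govern the Dorokhov--Mello--Pereyra--Kumar (DMPK)
equation for a disordered wire \cite{Caselle}. Magnea's review
\cite{Magnea} leads up to two statements about these functions. The
first is that the curved function $\phi^{(-)}_\lambda$ tends to the
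flat function $\phi^{(0)}_\lambda$ when the curvature is switched off.
The second is Harish--Chandra's formula for its behaviour at infinity
in terms of the $c$--function. Both statements are limits. In this
paper we show that they are the two ends of a single inequality, valid
at every point.

Let $\theta$ be the square root of the Jacobian of the exponential
map. If all the roots have multiplicity $m_\alpha=2$, then
$\theta\phi^{(-)}_\lambda=\phi^{(0)}_\lambda$ by a classical formula of
Harish--Chandra (\cite{Helgason2}, Ch.~IV). For a reduced root system
with all $k_\alpha=m_\alpha/2\leq 1$, and $\lambda$ in the positive
Weyl chamber, we will prove that
\beq
\label{eq:intro}
1\ \leq\ \frac{\theta(x)\,\phi^{(-)}_\lambda(x)}{\phi^{(0)}_\lambda(x)}
\ \leq\ \prod_{\alpha>0}
\frac{\lambda_\alpha^{k_\alpha}\,\Gamma(\lambda_\alpha)}
{\Gamma(\lambda_\alpha+k_\alpha)},
\qquad \lambda_\alpha=\frac{\lambda\cdot\alpha}{\alpha^2}
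\eeq
for all $x$. If all $k_\alpha\geq 1$, both inequalities are reversed.
Both bounds are optimal for each $\lambda$, and the conditions on the
multiplicities are necessary. The symmetric spaces with non--reduced
root systems are treated as well.

Let us describe what was known. The zero curvature limit is a locally
uniform one \cite{BO,deJeu}. Error estimates were given in rank one by
Stanton and Tomas \cite{ST}, and for three series of type $BC$ by
R\"osler and Voit \cite{RV}. For a fixed real $\lambda$, the order of
magnitude of $\phi^{(-)}_\lambda$ was found by Schapira \cite{Schapira}
and by Narayanan, Pasquale and Pusti \cite{NPP}, with constants
depending on $\lambda$. The closest earlier work is that of Graczyk and
Sawyer \cite{GS1,GS2}. They proved two--sided estimates, uniform in $x$
and $\lambda$, for the curved functions of type $A$ and of rank one and
for the flat functions of type $A$, and conjectured their form in
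general. These estimates contain unspecified constants that depend on
the rank. More recent results include uniform bounds in the flat case
\cite{Langen} and in the complex case \cite{LZ}, and a positive
integral representation in the curved case \cite{MS}. In rank one,
(\ref{eq:intro}) follows from Sturm's comparison argument and we claim
no novelty. In higher rank it is, to our knowledge, new even for type
$A$.

Sturm's argument does not carry over to higher rank, because there the
Laplace--Beltrami equation alone does not determine a spherical
function. We use instead the diffusion of the radial coordinates. The
representation of a curved heat kernel as an average over flat bridges
goes back to Elworthy and Truman \cite{ET}; see \cite{CW} for the
radial version in rank one. We also use the time inversion property of
the flat diffusion \cite{GY}, and the fact that this diffusion
preserves the ordering of the gaps between particles, which was
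exploited for Dyson's model by Tsai \cite{Tsai}. The new step is to
compare a bridge with an arbitrary endpoint to the bridge that ends at
the origin. This comparison works for all multiplicities.

In section~\ref{sec-prel} we collect the known facts that we need. In
section~\ref{sec-main} we state the main theorem and work out some
examples. In section~\ref{sec-heat} we compare the curved and flat heat
kernels, and in section~\ref{sec-proof} we deduce the main theorem by
letting the time go to infinity. In section~\ref{sec-A} we treat
positive curvature and complex $\lambda$ for type $A$.

\section{Spherical functions and radial diffusion}
\label{sec-prel}

In this section we fix the notation and list the results taken from the
literature. Our $\lambda$ is the $i\lambda$ of \cite{Magnea}, so that
real $\lambda$ corresponds to positive spherical functions.

\subsection{Roots and Jacobians}

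Let $R$ be a root system in ${\bf R}^r$ with Weyl group $W$, positive
roots $R^+$ and open positive chamber $C$. Throughout the paper we
assume one of the following:

\noindent
[i] $R$ and $m_\alpha$ are the restricted roots and multiplicities of a
symmetric space $G/K$ of non--compact type;\\
{[ii]} $R$ is reduced and $m_\alpha$ is any positive, real,
$W$--invariant function on $R$.

Let $R_0^+$ be the set of positive roots $\alpha$ such that $\alpha/2$
is not a root. We put $m_{2\alpha}=0$ if $2\alpha$ is not a root, and
\beq
k_\alpha=\frac{m_\alpha+m_{2\alpha}}{2}\ \ (\alpha\in R_0^+),\quad
\rho=\frac12\sum_{\alpha\in R^+}m_\alpha\alpha,\quad
M=\sum_{\alpha\in R^+}m_\alpha,\quad n=r+M .
\eeq
For a vector $x$ we write $x^2=x\cdot x$. The Jacobians of the radial
coordinates $x\in C$ and the radial Laplace--Beltrami operators are
\beq
J^{(0)}=\prod_{\alpha\in R^+}(\alpha\cdot x)^{m_\alpha},\quad
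J^{(-)}=\prod_{\alpha\in R^+}(\sinh\alpha\cdot x)^{m_\alpha},\quad
\Delta^{(j)}=\frac{1}{J^{(j)}}\nabla\cdot J^{(j)}\nabla .
\eeq
The function $\theta=(J^{(-)}/J^{(0)})^{1/2}$ extends to a smooth,
positive, $W$--invariant function on ${\bf R}^r$ with $\theta(0)=1$.

For $\alpha\in R_0^+$ we define
\beq
\label{eq:gamma}
\gamma_\alpha(z)=\left(\frac z2\right)^{k_\alpha}
\frac{\Gamma(\frac z2)\,\Gamma(\frac z2+\frac12)}
{\Gamma(\frac z2+\frac{m_\alpha}{4}+\frac12)\,
\Gamma(\frac z2+\frac{m_\alpha}{4}+\frac{m_{2\alpha}}{2})},\qquad
\gamma(\lambda)=\prod_{\alpha\in R_0^+}\gamma_\alpha(\lambda_\alpha)
\eeq
with $\lambda_\alpha$ as in (\ref{eq:intro}). If $m_{2\alpha}=0$, the
duplication formula gives
$\gamma_\alpha(z)=z^{k_\alpha}\Gamma(z)/\Gamma(z+k_\alpha)$. In all
cases $\gamma_\alpha(z)\to1$ as $z\to\infty$ with ${\rm Re}\,z\geq0$,
and $\gamma_\alpha(z)$ is asymptotic to a positive multiple of
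$z^{k_\alpha-1}$ as $z\to0$.

\subsection{Zonal spherical functions}
\label{sec-zonal}

In case [i], $\phi^{(-)}_\lambda$ and $\phi^{(0)}_\lambda$ denote the
zonal spherical functions of $G/K$ and of its tangent space. In case
[ii] they denote the Heckman--Opdam hypergeometric function
\cite{HS,Opdam} and the Dunkl--Bessel function. They are analytic in
$x\in{\bf R}^r$, entire in $\lambda$, $W$--invariant in both variables,
equal to $1$ at $x=0$, and positive for real $\lambda$. They satisfy
\beq
\label{eq:eigen}
\Delta^{(0)}\phi^{(0)}_\lambda=\lambda^2\phi^{(0)}_\lambda,\qquad
\Delta^{(-)}\phi^{(-)}_\lambda=(\lambda^2-\rho^2)\phi^{(-)}_\lambda ,
\eeq
and the zero curvature limit \cite{BO,deJeu} reads
\beq
\label{eq:contr}
\lim_{a\to0}\phi^{(-)}_{\lambda/a}(ax)=\phi^{(0)}_\lambda(x).
\eeq

The flat function obeys $\phi^{(0)}_\lambda(x)=\phi^{(0)}_x(\lambda)$
and $\phi^{(0)}_{a\lambda}(x)=\phi^{(0)}_\lambda(ax)$. For real
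$\lambda$ it is the Laplace transform of a probability measure on the
convex hull of $W\lambda$ \cite{Ros99}. It is therefore convex in $x$.
A convex function that is invariant under the reflection $s_\alpha$ is
nondecreasing in the direction $\alpha$ where $\alpha\cdot x\geq 0$.
Hence
\beq
\label{eq:grad}
|\nabla\log\phi^{(0)}_\lambda|\leq|\lambda|,\qquad
\nabla\log\phi^{(0)}_\lambda(x)\in\Cb\ \ \ {\rm for}\ x\in\Cb .
\eeq

For each $\lambda\in C$ there is a constant $A_\lambda$ such that
(\cite{NPP}, section~3)
\beq
\label{eq:NPP}
A_\lambda^{-1}\leq\e^{-(\lambda-\rho)\cdot x}\phi^{(-)}_\lambda(x)
\leq A_\lambda\qquad(x\in\Cb),
\eeq
and the middle expression tends to Harish--Chandra's $c(\lambda)$ when
$\alpha\cdot x\to\infty$ for all $\alpha\in R^+$. By the duplication
formula, the Gindikin--Karpelevich expression for the $c$--function
\cite{Helgason2,HS} can be written, with a constant $c_0>0$, as
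\beq
\label{eq:GK}
c(\lambda)=c_0\prod_{\alpha\in R_0^+}\lambda_\alpha^{-k_\alpha}\,
\gamma_\alpha(\lambda_\alpha).
\eeq

\subsection{Heat kernels}

Let $p^{(j)}_t(x,y)$ be the heat kernel of $\frac12\Delta^{(j)}$ with
respect to the measure $J^{(j)}(y)dy$ on $C$. Both kernels are
continuous and symmetric on $\Cb\times\Cb$ and have the semigroup
property. In the curved case \cite{Opdam,Schapira}
\beq
\label{eq:pcurved}
p^{(-)}_t(x,y)=\frac{2^M}{(2\pi)^r}\int_C\e^{-t(\xi^2+\rho^2)/2}\,
\phi^{(-)}_{i\xi}(x)\,\phi^{(-)}_{-i\xi}(y)\,\frac{d\xi}{|c(i\xi)|^2}.
\eeq
(The factor $2^M$ appears because our Jacobian contains $\sinh$ rather
than $2\sinh$.) Applied to a smooth $W$--invariant function of compact
support, this kernel gives a bounded, smooth, $W$--invariant solution
of the heat equation for $t\geq0$, with that function as initial value.

In the flat case \cite{Ros98}
\beq
\label{eq:pflat}
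p^{(0)}_t(x,y)=\frac{\e^{-(x^2+y^2)/2t}}{Z\,t^{n/2}}\,\phi^{(0)}_x(y/t),
\qquad Z=\int_C\e^{-y^2/2}J^{(0)}(y)\,dy .
\eeq
This is the transition density of the diffusion
\beq
\label{eq:SDE}
dX_t=dB_t+b(X_t)\,dt,\qquad
b(x)=\sum_{\alpha\in R_0^+}\frac{k_\alpha\,\alpha}{\alpha\cdot x},
\eeq
where $B$ is a Brownian motion in ${\bf R}^r$. For each starting point
in $C$, equation (\ref{eq:SDE}) has a unique strong solution with
values in $\Cb$. This solution lies in $C$ at almost all times, and
$b(X_t)$ is locally integrable in $t$ (\cite{Demni}, Theorem~1 and its
proof). Since $x\cdot b(x)=M/2$, the norm $|X_t|$ is a Bessel process
of dimension $n$.

\section{The comparison theorem}
\label{sec-main}

In this section we state the main result and illustrate it. The objects
of study are
\beq
\Phi_\lambda(x)=\theta(x)\,\phi^{(-)}_\lambda(x),\qquad
Q_\lambda(x)=\frac{\Phi_\lambda(x)}{\phi^{(0)}_\lambda(x)} .
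\eeq

\subsection{Statement and classification}

{\bf Theorem 1:} {\it

\noindent
(a) If $k_\alpha\leq1$ for all $\alpha\in R_0^+$, then for every
$\lambda\in C$
\[
\min_x Q_\lambda(x)=1,\qquad \sup_x Q_\lambda(x)=\gamma(\lambda).
\]
(b) If $k_\alpha\geq1$ for all $\alpha\in R_0^+$, then for every
$\lambda\in C$
\[
\inf_x Q_\lambda(x)=\gamma(\lambda),\qquad \max_x Q_\lambda(x)=1 .
\]
(c) If some $k_\alpha>1$, the infimum of $Q_\lambda(x)$ over all $x$
and all $\lambda\in C$ is $0$. If some $k_\alpha<1$, the supremum is
$\infty$.}

By continuity and $W$--invariance, the comparison with $1$ extends to
all real $\lambda$. Thus the inequality
$\theta\phi^{(-)}_\lambda\geq\phi^{(0)}_\lambda$ holds for all real
$\lambda$ if and only if all $k_\alpha\leq1$, and the opposite
inequality holds if and only if all $k_\alpha\geq1$. With the
multiplicities listed in \cite{Helgason}, Ch.~X, this sorts the
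irreducible spaces as in Table~1.

\begin{table}[ht]
{\bf Table~1.} The irreducible spaces $G/K$ of non--compact type,
arranged by the inequality that holds for all real $\lambda$ and all
$x$. Classical spaces are labelled by $G$, with $p\geq q$, and
exceptional ones by their Cartan class.
\vskip4mm
\begin{center}
\begin{tabular}{|l|p{6.6cm}|p{3.2cm}|}
\hline
Relation & Classical & Exceptional\\
\hline
$Q_\lambda=1$ & complex groups & complex groups\\
\hline
$Q_\lambda\geq1$ & $SL(N,R)$; $Sp(2N,R)$; $SU(q,q)$; $SO(p,q)$ with
$p-q\leq2$ & EI, EII, EV, EVIII, FI, G\\
\hline
$Q_\lambda\leq1$ & $SU^*(2N)$; $USp(2p,2q)$; $SO^*(4N+2)$; $SU(p,q)$
with $p>q$; $SO(p,1)$ with $p\geq3$ & EIII, EIV, FII\\
\hline
neither & $SO^*(4N)$ with $N\geq2$; $SO(p,q)$ with $q\geq2$,
$p-q\geq3$ & EVI, EVII, EIX\\
\hline
\end{tabular}
\end{center}
\end{table}

{\bf Example:} On the hyperbolic plane $k_\alpha=\frac12$, and the two
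spherical functions are a Legendre function and a modified Bessel
function. For $\lambda>0$ the theorem says that
\beq
1\leq\sqrt{\frac{\sinh x}{x}}\ \frac{P_{\lambda-1/2}(\cosh x)}{I_0(\lambda x)}
\leq\frac{\sqrt\lambda\ \Gamma(\lambda)}{\Gamma(\lambda+\frac12)} .
\eeq

{\bf Example:} Since $\phi^{(-)}_\rho=1$, in case (a) we get
$\theta/\gamma(\rho)\leq\phi^{(0)}_\rho\leq\theta$. This encloses an
orbital integral between two multiples of an elementary function, with
the best constants. At $\lambda=0$ we get $\phi^{(-)}_0\geq1/\theta$.
In case (b) these inequalities are reversed.

\subsection{The exact error in the zero curvature limit}

In cases (a) and (b), Theorem~1 turns the limit (\ref{eq:contr}) into
an identity for the uniform error over the whole space. For
$\lambda\in C$ and $a>0$,
\beq
\label{eq:rate}
\sup_x\left|\log\frac{\theta(ax)\,\phi^{(-)}_{\lambda/a}(ax)}
{\phi^{(0)}_\lambda(x)}\right|=|\log\gamma(\lambda/a)|
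=\frac a2\left|\sum_{\alpha\in R^+}\frac{g_\alpha}{\lambda_\alpha}\right|
+O(a^2).
\eeq
The last step is Stirling's formula, and
\beq
\label{eq:g}
g_\alpha=\tfrac14\,m_\alpha(m_\alpha+2m_{2\alpha}-2)
\eeq
are the Calogero--Sutherland couplings. For a reduced root system
$g_\alpha=k_\alpha(k_\alpha-1)$, and in cases (a) and (b) we have the
simple bound
\beq
\label{eq:simple}
|\log Q_\lambda(x)|\leq\sum_{\alpha\in R^+}
\frac{|k_\alpha(k_\alpha-1)|}{\lambda_\alpha}.
\eeq
Indeed, for $k\leq1$ the log--convexity of $\Gamma$ gives
$1\leq z^k\Gamma(z)/\Gamma(z+k)\leq(1+k/z)^{1-k}$. For $k\geq1$, the
function $\log[\Gamma(z+k)/(z^k\Gamma(z))]$ vanishes at $k=1$, and its
derivative in $k$ lies between $0$ and $\log(1+k/z)$.

{\bf Example:} For $A_{N-1}$ with $m_\alpha=2k$ and a partition
$\kappa$, the function $\phi^{(-)}_{2\kappa+\rho}(x)$ is the Jack
polynomial $P_\kappa(\e^{2x_1},\dots,\e^{2x_N})$ of parameter $1/k$,
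divided by its value at $x=0$. For $2k=1,2,4$ the flat function is the
Itzykson--Zuber integral over the orthogonal, unitary or symplectic
group. Here $\lambda_\alpha=\kappa_i-\kappa_j+k(j-i)$ for
$\alpha=e_i-e_j$, so that
\beq
|\log Q_{2\kappa+\rho}(x)|\leq\sum_{i<j}
\frac{k\,|k-1|}{\kappa_i-\kappa_j+k(j-i)}\leq|k-1|\,N\log N
\eeq
for all $\kappa$, $x$, $N$ and $k>0$. At $k=1$ this is Kirillov's
character formula for $U(N)$.

\section{Comparison of the heat kernels}
\label{sec-heat}

In this section we study the ratio
\beq
H_t(x,y)=\frac{\tilde p_t(x,y)}{p^{(0)}_t(x,y)},\qquad
\tilde p_t(x,y)=\e^{\rho^2t/2}\,\theta(x)\,\theta(y)\,p^{(-)}_t(x,y).
\eeq
We express the effect of the curvature through a bounded potential,
write $H_t$ as an average over paths, and then order the paths.

\subsection{The curvature potential}

Conjugation by the square root of the Jacobian turns the radial
operators into Schr\"odinger operators \cite{OP,HS}:
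\beq
\label{eq:conj}
\begin{array}{ll}
(J^{(0)})^{1/2}\Delta^{(0)}(J^{(0)})^{-1/2}=\nabla^2-V^{(0)}, &
\displaystyle V^{(0)}=\sum_{\alpha\in R^+}
\frac{g_\alpha\alpha^2}{(\alpha\cdot x)^2},\\[5mm]
(J^{(-)})^{1/2}(\Delta^{(-)}+\rho^2)(J^{(-)})^{-1/2}=\nabla^2-V^{(-)}, &
\displaystyle V^{(-)}=\sum_{\alpha\in R^+}
\frac{g_\alpha\alpha^2}{\sinh^2\alpha\cdot x}.
\end{array}
\eeq
It follows that
\beq
\label{eq:U}
\tfrac12\,\theta\,(\Delta^{(-)}+\rho^2)\,\theta^{-1}
=\tfrac12\Delta^{(0)}+U,\qquad
U(x)=\frac12\sum_{\alpha\in R_0^+}\alpha^2\,u_\alpha(\alpha\cdot x),
\eeq
where
\beq
u_\alpha(s)=g_\alpha f(s)+4g_{2\alpha}f(2s),\qquad
f(s)=\frac1{s^2}-\frac1{\sinh^2s}.
\eeq
The singularities cancel, so $U$ is smooth and bounded on ${\bf R}^r$.

{\bf Lemma 1:} {\it Let $s\geq 0$. If $k_\alpha\leq1$, then $u_\alpha$
is nonpositive and nondecreasing. If $k_\alpha\geq1$, then $u_\alpha$
is nonnegative, and it is nonincreasing unless
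$(m_\alpha,m_{2\alpha})=(2,1)$.}

{\bf Proof:} We first show that
\beq
\label{eq:elem}
15\sinh^3w\geq w^3(4\cosh^2w+7\cosh w+4)\qquad(w\geq0).
\eeq
The coefficients of $w^3$ on the two sides agree. Comparing the
coefficients of $w^{2l+3}$ for $l\geq1$, it suffices to check that
\[
15\,(3^{2l+3}-3)\geq4(2l+1)(2l+2)(2l+3)(2^{2l+1}+7).
\]
For $l=1,2$ this is an equality, and for $l=3$ it reads
$295200\geq272160$. When $l\geq3$ is increased by one, the left side
grows by a factor at least $9$ and the right side by a factor at most
$4\cdot110/56<9$. This proves (\ref{eq:elem}).

In particular $\sinh^3w\geq w^3\cosh w$, which means that $f'\leq0$.
As $f$ vanishes at infinity, $f\geq0$. This settles the case
$m_{2\alpha}=0$, in which $u_\alpha=k_\alpha(k_\alpha-1)f$.

If $m_{2\alpha}>0$ we are in case [i]. Then $m_\alpha$ is even and
$m_{2\alpha}$ is $1$, $3$ or $7$, so $k_\alpha>1$. If
$m_{2\alpha}\geq3$, both $g_\alpha$ and $g_{2\alpha}$ are positive and
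we are done. If $m_{2\alpha}=1$, then
$u_\alpha(s)=\frac14m_\alpha^2f(s)-f(2s)\geq0$. For $m_\alpha\geq4$
this function is nonincreasing, because with $w=2s$
\[
\frac{d}{ds}\left[4f(s)-f(2s)\right]
=4\left[\frac{4\cosh^2w+7\cosh w+4}{\sinh^3w}-\frac{15}{w^3}\right]\leq0
\]
by (\ref{eq:elem}). \qed

Among the irreducible spaces, the pair $(m_\alpha,m_{2\alpha})=(2,1)$
occurs only for $G=SU(q+1,q)$. We treat this family separately in
subsection~\ref{sec-SU}.

\subsection{An average over paths}

Let $X$ solve (\ref{eq:SDE}) with $X_0=x\in C$. Suppose $v(s,x)$ is a
smooth $W$--invariant solution of
$\partial_sv=(\frac12\Delta^{(0)}+U)v$ on $[0,t]\times{\bf R}^r$ that
grows at most exponentially in $x$. By It\^o's formula,
$v(t-s,X_s)\exp\int_0^sU(X_\tau)d\tau$ is a local martingale. It is a
true martingale, since $U$ is bounded and the maximum of a Bessel
process on $[0,t]$ has all exponential moments. Therefore
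\beq
\label{eq:Ito}
v(t,x)=\E\left[v(0,X_t)\,\e^{\int_0^tU(X_\tau)d\tau}\right].
\eeq
By (\ref{eq:U}) we may take
$v(t,x)=\int_C\tilde p_t(x,y)F(y)J^{(0)}(y)dy$, with $F$ smooth and
compactly supported in $C$. This gives
\beq
\label{eq:FK}
\int_C\tilde p_t(x,y)F(y)J^{(0)}(y)\,dy
=\E\left[F(X_t)\,\e^{\int_0^tU(X_\tau)d\tau}\right].
\eeq
This is an equality of two measures on $C$, so it holds for all Borel
functions $F\geq0$. Since the kernels are continuous, it implies
\beq
\label{eq:crude}
\e^{-t\|U\|_\infty}\leq H_t(x,y)\leq\e^{t\|U\|_\infty}
\qquad(x,y\in\Cb).
\eeq
By (\ref{eq:eigen}) and (\ref{eq:NPP}) we may also take
$v=\e^{\lambda^2t/2}\Phi_\lambda$ in (\ref{eq:Ito}), for
$\lambda\in C$. Together with (\ref{eq:FK}) this yields
\beq
\label{eq:repro}
\Phi_\lambda(x)=\e^{-\lambda^2t/2}\int_CH_t(x,y)\,p^{(0)}_t(x,y)\,
\Phi_\lambda(y)\,J^{(0)}(y)\,dy .
\eeq
By (\ref{eq:crude}) and dominated convergence, (\ref{eq:repro}) extends
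to all $x\in\Cb$.

\subsection{Ordering of paths in the Weyl chamber}

The next lemma is deterministic. It says that an extra drift pointing
into the chamber increases the distance from every wall.

{\bf Lemma 2:} {\it Let $Y$, $Y'$ be continuous paths in $\Cb$ that
start at the same point and lie in $C$ at almost all times. Suppose
that $D=Y'-Y$ is absolutely continuous and that almost everywhere
\[
\dot D=b(Y')-b(Y)+v,\qquad v\in\Cb .
\]
Then $D\in\Cb$ at all times.}

{\bf Proof:} Let $\alpha$ be a simple root. The reflection $s_\alpha$
permutes the other roots $\beta$ of $R_0^+$. Pairing $\beta$ with
$s_\alpha\beta$, as in \cite{Demni}, we find for $y\in C$
\[
\alpha\cdot b(y)=\frac{k_\alpha\alpha^2}{\alpha\cdot y}
-\frac{\alpha\cdot y}{\alpha^2}\sum_{\beta\neq\alpha}
\frac{k_\beta\,(\alpha\cdot\beta)^2}{(\beta\cdot y)(s_\alpha\beta\cdot y)} .
\]
Consequently
\beq
\label{eq:quasi}
\alpha\cdot b(y+P)\geq\alpha\cdot b(y)\qquad
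{\rm if}\ P\in\Cb\ {\rm and}\ \alpha\cdot P=0 .
\eeq

Now let $P$ be the point of the convex cone $\Cb$ nearest to $D$, and
put $N=D-P$. Then $N$ lies in the polar cone and $N\cdot P=0$. In terms
of the simple roots $\alpha_i$, this means that
$N=-\sum_in_i\alpha_i$ with $n_i\geq0$, and that $\alpha_i\cdot P=0$
whenever $n_i>0$. Half the squared distance from $\Cb$ is a
continuously differentiable function of $D$ with gradient $N$. Hence,
almost everywhere,
\[
\frac{d}{dt}\frac{N^2}{2}
=N\cdot[b(Y')-b(Y+P)]+N\cdot[b(Y+P)-b(Y)]+N\cdot v .
\]
The first term is nonpositive, because $Y'=(Y+P)+N$ and $b$ is the
gradient of the concave function $\sum k_\alpha\log(\alpha\cdot y)$ on
$C$. The second is nonpositive by (\ref{eq:quasi}), and the third
because $v\in\Cb$. As $N=0$ initially, $N=0$ at all times. \qed

\subsection{Bounds for the heat kernel}

{\bf Theorem 2:} {\it Let $t>0$ and $x,y\in\Cb$. If all
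$k_\alpha\leq1$, then
\beq
\label{eq:H1}
H_t(0,0)\leq H_t(0,y)\leq H_t(x,y)\leq1 .
\eeq
If all $k_\alpha\geq1$, then $H_t(x,y)\geq1$. If in addition no root
has $(m_\alpha,m_{2\alpha})=(2,1)$, then
\beq
\label{eq:H2}
H_t(x,y)\leq H_t(0,y)\leq H_t(0,0).
\eeq
For all multiplicities,}
\beq
\label{eq:H00}
H_t(0,0)=\frac1Z\int_C\frac{\e^{-\xi^2/2}J^{(0)}(\xi)}
{|\gamma(i\xi/\sqrt t)|^{2}}\,d\xi .
\eeq

{\bf Proof:} The comparison with $1$ follows from (\ref{eq:FK}) and the
sign of $U$ given by Lemma~1.

For the other inequalities it is enough to compare $H_t(x,y)$ with
$H_t(x,0)$ for $x\in C$ and $y\in\Cb$, because $H_t$ is continuous and
symmetric. Let $X$ solve (\ref{eq:SDE}) with $X_0=x$, and put
\[
L^y_s=\frac{p^{(0)}_{t-s}(X_s,y)}{p^{(0)}_t(x,y)}\qquad(0\leq s<t).
\]
This is a positive martingale of mean $1$. By (\ref{eq:FK}) and the
semigroup property of $\tilde p$,
\[
H_t(x,y)=\E\left[L^y_s\,H_{t-s}(X_s,y)\,
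\e^{\int_0^sU(X_\tau)d\tau}\right].
\]
In view of (\ref{eq:crude}), it follows that
\beq
\label{eq:bridge}
H_t(x,y)=\lim_{s\uparrow t}\E\left[L^y_s\,
\e^{\int_0^sU(X_\tau)d\tau}\right].
\eeq

Fix $s<t$ and pass to the probability measure with density $L^y_s$. By
Girsanov's theorem and (\ref{eq:pflat}), on $[0,s]$
\[
dX_\tau=dB'_\tau+\left[b(X_\tau)-\frac{X_\tau}{t-\tau}
+\frac1{t-\tau}\,(\nabla\log\phi^{(0)}_y)
\Big(\frac{X_\tau}{t-\tau}\Big)\right]d\tau
\]
with a new Brownian motion $B'$. We change variables to
\[
\sigma=\frac1{t-\tau}-\frac1t,\qquad
Y'_\sigma=\frac{X_\tau}{t-\tau},\qquad
B''_\sigma=\int_0^\tau\frac{dB'_u}{t-u}.
\]
Then $B''$ is a Brownian motion in the time $\sigma$. Since $b$ is
homogeneous of degree $-1$,
\beq
\label{eq:drift}
dY'_\sigma=dB''_\sigma+\left[b(Y'_\sigma)
+\nabla\log\phi^{(0)}_y(Y'_\sigma)\right]d\sigma,\qquad Y'_0=x/t .
\eeq
(This is the Bessel process with drift studied in \cite{Voit}.)

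On the same probability space, let $Y$ be the strong solution of
(\ref{eq:SDE}) driven by $B''$ and starting at $x/t$. For $y=0$
equation (\ref{eq:drift}) reduces to (\ref{eq:SDE}), whose solution is
unique in law. So the expectations in (\ref{eq:bridge}) for the
endpoints $y$ and $0$ are, respectively, the expectations of
\[
\exp\int_0^sU\big((t-\tau)Y'_{\sigma(\tau)}\big)d\tau\qquad{\rm and}\qquad
\exp\int_0^sU\big((t-\tau)Y_{\sigma(\tau)}\big)d\tau .
\]
By (\ref{eq:grad}) and Lemma~2, almost surely
$\alpha\cdot Y'_\sigma\geq\alpha\cdot Y_\sigma$ for all $\sigma$ and
all positive roots. If the $u_\alpha$ are nondecreasing, the first
exponential is at least the second, and $H_t(x,y)\geq H_t(x,0)$. If
they are nonincreasing, the inequality is reversed. With Lemma~1 this
proves (\ref{eq:H1}) and (\ref{eq:H2}).

Finally, (\ref{eq:GK}) shows that there is a constant $c_1>0$ such that
for $\lambda,\xi\in C$
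\beq
\label{eq:c1}
c(\lambda)\,J^{(0)}(\lambda)^{1/2}=c_1\gamma(\lambda),\qquad
|c(i\xi)|\,J^{(0)}(\xi)^{1/2}=c_1|\gamma(i\xi)| .
\eeq
From (\ref{eq:pcurved}) and (\ref{eq:pflat}) we obtain (\ref{eq:H00})
with an extra factor $2^MZ^2/((2\pi)^rc_1^2)$ on the right. Let
$t\to0$. The left side tends to $1$ by (\ref{eq:crude}). The integral
tends to $Z$ by dominated convergence, since
$z^{2k_\alpha}|\gamma_\alpha(iz)|^{-2}$ is bounded by a multiple of
$(1+z)^{2k_\alpha}$ for $z>0$. Hence the extra factor is $1$, that is,
\beq
\label{eq:c1value}
c_1=2^{M/2}(2\pi)^{-r/2}Z ,
\eeq
and (\ref{eq:H00}) follows. \qed

Equation (\ref{eq:c1value}) is a form of the known Macdonald--Mehta
integral. The order of magnitude of $p_t^{(-)}(0,y)$ is known from
\cite{AJ,Schapira}; the bounds of Theorem~2 have no unspecified
constants and allow two arbitrary points.

{\bf Example:} The DMPK equation for a wire with $N$ channels and
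$\beta=1$ describes radial diffusion on $Sp(2N,R)/U(N)$, with $t$
proportional to the length of the wire. The root system is $C_N$ and
all $k_\alpha=\frac12$. The solution with ballistic initial condition
is $P_t(x)=p^{(-)}_t(0,x)J^{(-)}(x)$. In the metallic regime it is
usually approximated \cite{Caselle} by a multiple of
\beq
\hat P_t(x)=\frac{\e^{-\rho^2t/2-x^2/2t}}{Z\,t^{n/2}}
\sqrt{J^{(0)}(x)J^{(-)}(x)} .
\eeq
Here $P_t(x)/\hat P_t(x)=H_t(0,x)$ and
$|\gamma_\alpha(iz)|^{-2}=\tanh\pi z$. Thus for all $N$, $t$ and
$x\in C$,
\beq
\frac1Z\int_C\e^{-\xi^2/2}J^{(0)}(\xi)\prod_{\alpha\in R^+}
\tanh\frac{\pi\xi_\alpha}{\sqrt t}\ d\xi\ \leq\ 
\frac{P_t(x)}{\hat P_t(x)}\ \leq\ 1 .
\eeq

\section{Proof of the comparison theorem}
\label{sec-proof}

In this section we insert the bounds of Theorem~2 into
(\ref{eq:repro}) and let $t\to\infty$. The bound by $1$ produces
$\gamma(\lambda)$, and the bound by $H_t(0,y)$ produces $1$. We fix
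$\lambda\in C$, and by $W$--invariance we may assume $x\in\Cb$.

\subsection{The bound by gamma functions}
\label{sec-gamma}

Let $I_t(x)$ be the right side of (\ref{eq:repro}) with $H_t$ replaced
by $1$. We claim that for all multiplicities
\beq
\label{eq:Ilimit}
\lim_{t\to\infty}I_t(x)=\gamma(\lambda)\,\phi^{(0)}_\lambda(x).
\eeq
Put $F(y)=\e^{-\lambda\cdot y}J^{(-)}(y)^{1/2}\phi^{(-)}_\lambda(y)$.
By subsection~\ref{sec-zonal}, $F$ is bounded on $C$ and tends to
$2^{-M/2}c(\lambda)$ far from the walls. We substitute $y=t\mu$ with
$\mu=\lambda+z/\sqrt t$. The powers of $t$ cancel, and
\[
I_t(x)=\frac{\e^{-x^2/2t}}{Z}\int_{\mu\in C}\e^{-z^2/2}\,
\phi^{(0)}_x(\mu)\,J^{(0)}(\mu)^{1/2}\,F(t\mu)\,dz .
\]
For $t\geq1$ the integrand is bounded by a multiple of
$(1+|z|)^{M/2}\e^{-z^2/2+|x||z|}$. The limit is therefore
\[
Z^{-1}(2\pi)^{r/2}\,2^{-M/2}\,c(\lambda)\,J^{(0)}(\lambda)^{1/2}\,
\phi^{(0)}_x(\lambda),
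\]
and (\ref{eq:Ilimit}) follows from (\ref{eq:c1}) and
(\ref{eq:c1value}).

If all $k_\alpha\leq1$, then $H_t\leq1$. Thus $\Phi_\lambda\leq I_t$,
and $Q_\lambda\leq\gamma(\lambda)$. If all $k_\alpha\geq1$, we get
$Q_\lambda\geq\gamma(\lambda)$ in the same way.

\subsection{The bound by one}
\label{sec-one}

By (\ref{eq:repro}) at $x=0$,
\[
d\nu_t(y)=\e^{-\lambda^2t/2}H_t(0,y)\,p^{(0)}_t(0,y)\,\Phi_\lambda(y)\,
J^{(0)}(y)\,dy
\]
is a probability measure on $C$. If all $k_\alpha\leq1$, then
(\ref{eq:repro}), (\ref{eq:H1}) and (\ref{eq:pflat}) give
\beq
\label{eq:nu}
\Phi_\lambda(x)\geq\e^{-x^2/2t}\int\phi^{(0)}_x(y/t)\,d\nu_t(y).
\eeq
When (\ref{eq:H2}) holds we get the opposite inequality. It remains to
show that the right side tends to $\phi^{(0)}_x(\lambda)$.

Let $\lambda+\eta\in C$. Equation (\ref{eq:repro}) for $\lambda+\eta$,
at $x=0$, says that
\[
\int\frac{\Phi_{\lambda+\eta}(y)}{\Phi_\lambda(y)}\,d\nu_t(y)
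=\e^{t(\eta\cdot\lambda+\eta^2/2)} .
\]
By (\ref{eq:NPP}) the integrand is at least a positive multiple of
$\e^{\eta\cdot y}$. We take $\eta=\delta\,(\pm1,\dots,\pm1)$ with a
small $\delta>0$, divide by $\e^{t\eta\cdot\lambda}$, and sum over the
signs. This gives
\[
\int\e^{\delta|y-t\lambda|}\,d\nu_t(y)\leq A\,\e^{r\delta^2t/2}
\]
with $A$ independent of $t$. For $\delta t\geq|x|$, Jensen's inequality
now yields
\[
1\leq\int\e^{|x|\,|y/t-\lambda|}\,d\nu_t(y)
\leq A^{|x|/(\delta t)}\,\e^{r\delta|x|/2}.
\]
Since $\delta$ is arbitrarily small, this integral tends to $1$ as
$t\to\infty$. By (\ref{eq:grad}),
\[
\left|\frac{\phi^{(0)}_x(y/t)}{\phi^{(0)}_x(\lambda)}-1\right|
\leq\e^{|x|\,|y/t-\lambda|}-1 ,
\]
so the right side of (\ref{eq:nu}) does tend to
$\phi^{(0)}_x(\lambda)$. We have proved $Q_\lambda\geq1$ in case (a),
and $Q_\lambda\leq1$ in case (b) if no root has
$(m_\alpha,m_{2\alpha})=(2,1)$.

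\subsection{The remaining Grassmannians}
\label{sec-SU}

The ratio $Q_\lambda$ is multiplicative over the irreducible factors of
$G/K$. So we only have to prove $Q_\lambda\leq1$ for $G=SU(r+1,r)$.
Here $C$ is the set $x_1>\dots>x_r>0$.

Let $h^{(j)}_\mu(s)$ denote the function
$(J^{(j)})^{1/2}\phi^{(j)}_\mu$ of the rank one space with $G=SU(2,1)$.
By (\ref{eq:conj}) it is a positive solution of
\beq
\label{eq:ODE}
h''=(\mu^2+V^{(j)})\,h\quad(s>0),\qquad
V^{(0)}-V^{(-)}=f(s)-f(2s)\geq0 .
\eeq
The Berezin--Karpelevich formula \cite{Hoog} states that
\beq
\label{eq:BK}
J^{(j)}(x)^{1/2}\phi^{(j)}_\lambda(x)=
\frac{A_r\,D^{(j)}_r(x)}{\prod_{i<l}(\lambda_i^2-\lambda_l^2)},\qquad
D^{(j)}_r(x)=\det\left[h^{(j)}_{\lambda_l}(x_i)\right]_{i,l=1}^r
\eeq
for $j=-$, with a constant $A_r$. By (\ref{eq:contr}) it holds for
$j=0$ with the same constant. We must show that
$0\leq D^{(-)}_r\leq D^{(0)}_r$ on $C$.

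Drop the index $j$ for the moment and put $h=h_{\lambda_r}$. Let $\pi$
be the measure $h(s)^{-2}ds$, and put
$S(u,v)=h(u)h(v)\,\pi([v,u])$, which is zero for $u\leq v$. For $u>v$,
the function $S(\cdot,v)$ solves (\ref{eq:ODE}) with $\mu=\lambda_r$,
and it has value $0$ and slope $1$ at $v$. Integrating
$(h^2(h_\mu/h)')'=(\mu^2-\lambda_r^2)hh_\mu$ twice from $0$, we get
\[
h_\mu(u)=h(u)+(\mu^2-\lambda_r^2)\int_0^\infty S(u,v)\,h_\mu(v)\,dv .
\]
Subtract the last column of the determinant from the others and expand
by multilinearity. The result is
\beq
\label{eq:rec}
D_r(x)=\prod_{l<r}(\lambda_l^2-\lambda_r^2)
\int_{y_1>\dots>y_{r-1}>0}T(x,y)\,D_{r-1}(y)\,dy ,
\eeq
where $T$ is the determinant whose $i$--th row is
$(S(x_i,y_1),\dots,S(x_i,y_{r-1}),h(x_i))$.

To evaluate $T$, we take out the factors $h(x_i)$ and $h(y_l)$, and
subtract adjacent rows and then adjacent columns. With $y_0=\infty$,
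what is left is
\[
\det\Big[\pi\big([x_{i+1},x_i]\cap[y_l,y_{l-1}]\big)\Big]_{i,l=1}^{r-1}.
\]
Both families of intervals are ordered from right to left and have
disjoint interiors. Hence every permutation with an inversion
contributes zero, and only the diagonal term remains. Put
$u_i=\min(x_i,y_{i-1})$ for $i\leq r$ and $v_i=\max(x_{i+1},y_i)$ for
$i<r$. These numbers are a rearrangement of
$x_1,\dots,x_r,y_1,\dots,y_{r-1}$, so that
\beq
\label{eq:T}
T(x,y)=h(u_r)\prod_{i<r}S(u_i,v_i).
\eeq

Finally we apply Sturm's argument. Let $w^{(0)}$, $w^{(-)}$ be the pair
$h^{(j)}_\mu$ on $(0,\infty)$, or the pair $S^{(j)}(\cdot,v)$ on
$(v,\infty)$. At the left endpoint $w^{(0)}/w^{(-)}$ tends to $1$, and
the Wronskian $(w^{(0)})'w^{(-)}-w^{(0)}(w^{(-)})'$ tends to $0$. By
(\ref{eq:ODE}) the Wronskian is nondecreasing. Hence
$w^{(-)}\leq w^{(0)}$. By (\ref{eq:T}) we get
$0\leq T^{(-)}\leq T^{(0)}$, and (\ref{eq:rec}) gives
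$0\leq D^{(-)}_r\leq D^{(0)}_r$ by induction on $r$.

\subsection{Optimality and necessity}

The bound $1$ is attained at $x=0$. For the other bound, note that
(\ref{eq:pflat}) gives
$\e^{-\lambda^2t/2}p^{(0)}_t(0,y)\phi^{(0)}_\lambda(y)=p^{(0)}_t(t\lambda,y)$.
Thus
\[
I_t(0)=\int_CQ_\lambda(y)\,p^{(0)}_t(t\lambda,y)\,J^{(0)}(y)\,dy
\]
is an average of $Q_\lambda$ with respect to a probability measure. By
(\ref{eq:Ilimit}), for all multiplicities,
\beq
\label{eq:between}
\inf_xQ_\lambda(x)\leq\gamma(\lambda)\leq\sup_xQ_\lambda(x).
\eeq
This completes the proof of (a) and (b).

Every root in $R_0^+$ is conjugate under $W$ to a simple root, so in
(c) we may take $\alpha$ simple. Let $\lambda\in C$ approach a point
that lies on the wall $\alpha\cdot\lambda=0$ and on no other wall. Then
$\gamma(\lambda)$ behaves like a positive multiple of
$\lambda_\alpha^{k_\alpha-1}$. It tends to $0$ if $k_\alpha>1$ and to
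$\infty$ if $k_\alpha<1$, and (c) follows from (\ref{eq:between}).
Theorem~1 is proved. \qed

\section{The whole triplet for type $A$}
\label{sec-A}

In this section we take $R=A_{N-1}$ and $m_\alpha=2k>0$. For
$k=\frac12$ this is the triplet containing $SU(N)/SO(N)$ and
$SL(N,R)/SO(N)$. An explicit integral formula is available here, and it
lets us vary the curvature through zero and take $\lambda$ complex. As
usual we let $x$ range over ${\bf R}^N$; the trace contributes the same
exponential factor to all the spherical functions.

\subsection{An integral over interlacing arrays}

Fix $x_1>\dots>x_N$. For $\epsilon=a^2>0$ put
\beq
\Phi^\epsilon_\lambda(x)=\theta(ax)\,\phi^{(-)}_{\lambda/a}(ax),\qquad
s_\epsilon(u)=\frac{\sinh au}{a}
=u\prod_{l=1}^\infty\left(1+\frac{\epsilon u^2}{\pi^2l^2}\right).
\eeq
For interlacing sequences $z_1>y_1>z_2>\dots>y_{l-1}>z_l$, let
\beq
w_\epsilon(z,y)=\frac{\prod_{i,j}s_\epsilon(|z_i-y_j|)}
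{\prod_{i<j}s_\epsilon(z_i-z_j)\prod_{i<j}s_\epsilon(y_i-y_j)} .
\eeq
Sawyer's recursion in $N$ \cite{Sawyer} (see also \cite{GS1},
Theorem~3.1), after iteration and rescaling by $a$, takes the form
\beq
\label{eq:Sawyer}
\Phi^\epsilon_\lambda(x)=
\frac{\prod_{l=2}^N\Gamma(lk)/\Gamma(k)^l}{\prod_{i<j}(x_i-x_j)^k}
\int\e^{\lambda\cdot\xi}\prod_{l=2}^N
w_\epsilon(x^{(l)},x^{(l-1)})^{k-1}\,dx^{(1)}\cdots dx^{(N-1)} .
\eeq
The integral runs over arrays whose rows $x^{(l)}\in{\bf R}^l$
interlace, with $x^{(N)}=x$, and
$\xi_l=\sum_ix^{(l)}_i-\sum_ix^{(l-1)}_i$.

The right side is analytic in $\epsilon$ on the interval
\beq
\label{eq:range}
\epsilon>-\pi^2/(x_1-x_N)^2 ,
\eeq
and we use it to define $\Phi^\epsilon_\lambda$ there. By
(\ref{eq:contr}), $\Phi^0_\lambda=\phi^{(0)}_\lambda$. Negative
$\epsilon$ is the continuation $a\to ia$ to positive curvature. In
particular, $\Phi^{-1}_{i(2\kappa+\rho)}(x)$ is the normalized Jack
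polynomial in the variables $\e^{2ix_j}$, multiplied by
$\prod_{i<j}[\sin(x_i-x_j)/(x_i-x_j)]^k$.

\subsection{Monotonicity in the curvature}

{\bf Theorem 3:} {\it On the interval (\ref{eq:range}), and for real
$\lambda$, the function $\Phi^\epsilon_\lambda(x)$ is nondecreasing in
$\epsilon$ if $k\leq1$ and nonincreasing if $k\geq1$. For every complex
$\lambda$,}
\beq
\label{eq:complex}
\left|\Phi^\epsilon_\lambda(x)-\phi^{(0)}_\lambda(x)\right|\leq
\left|\Phi^\epsilon_{{\rm Re}\,\lambda}(x)
-\phi^{(0)}_{{\rm Re}\,\lambda}(x)\right| .
\eeq

{\bf Proof:} Let $\chi(u)=\log(s_\epsilon(u)/u)$. Then $\chi(0)=0$ and
$\chi''(u)=u^{-2}-s_\epsilon(u)^{-2}$. For $1\leq i\leq j\leq l-1$,
\[
\int_{y_i}^{z_i}\!\!du\int_{z_{j+1}}^{y_j}\!\!dv\ \chi''(u-v)
=\chi(z_i-z_{j+1})+\chi(y_i-y_j)-\chi(z_i-y_j)-\chi(y_i-z_{j+1}).
\]
When we sum over $i\leq j$, each factor of $w_\epsilon$ is accounted
for exactly once. Therefore
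\beq
\log\frac{w_\epsilon(z,y)}{w_0(z,y)}=-\sum_{i\leq j}
\int_{y_i}^{z_i}\!\!du\int_{z_{j+1}}^{y_j}\!\!dv
\left[\frac1{(u-v)^2}-\frac1{s_\epsilon(u-v)^2}\right].
\eeq
Inside these integrals $0<u-v<x_1-x_N$, so by the product formula
$s_\epsilon(u-v)$ is positive and increasing in $\epsilon$. It follows
that $w_\epsilon$ is decreasing in $\epsilon$, and the first statement
follows from (\ref{eq:Sawyer}). It also follows that
$\Phi^\epsilon_\lambda-\phi^{(0)}_\lambda$ is the integral of
$\e^{\lambda\cdot\xi}$ against a measure of constant sign, which gives
(\ref{eq:complex}). \qed

For imaginary $\lambda$, (\ref{eq:complex}) says that the error of the
flat approximation is largest at $\lambda=0$, where it equals
$|\Phi^\epsilon_0(x)-1|$.

{\bf Example:} For $N=2$, $k=\frac12$ and $\epsilon=-1$ the space is
the 2--sphere, and we get Hilb's approximation of the Legendre
polynomials in the form
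\beq
\left|\sqrt{\frac{\sin\vartheta}{\vartheta}}\,P_l(\cos\vartheta)
-J_0\big((l+\tfrac12)\vartheta\big)\right|\leq
1-\sqrt{\frac{\sin\vartheta}{\vartheta}}\,P_{-1/2}(\cos\vartheta)
\eeq
for $0<\vartheta<\pi$, where $J_0$ is the Bessel function. Theorem~3
gives the corresponding bound for the Jack polynomials in any number of
variables.

\section{Discussion}

We have shown that for real $\lambda$ the curved spherical function,
corrected by the Jacobian, lies on one side of the flat one exactly
when the numbers $k_\alpha-1$ have a common sign. The ratio then stays
between its value at the origin and the value $\gamma(\lambda)$
determined by the $c$--function. Any estimate for one of the two
functions therefore transfers to the other, at the cost of an explicit
factor that tends to $1$ as $\lambda$ moves away from the walls.

Three questions remain open. First, for the spaces in the last row of
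Table~1 we have proved that neither inequality holds, but we have not
determined the range of $Q_\lambda$. Second, $\gamma(\lambda)$
degenerates on the walls belonging to roots with $k_\alpha\neq1$, so
only the bound by $1$ survives there. In particular, Theorem~1 does not
by itself give the estimates conjectured in \cite{GS1}. Third, our
results on positive curvature and on complex $\lambda$ rest on
(\ref{eq:Sawyer}) and are limited to type $A$. It would be interesting
to know whether Theorem~3 holds for the other root systems under the
sign conditions of Theorem~1.

\end{document}
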